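# An elementary proof of the small-time obstruction for a KdV system at critical lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the KdV equation on an interval with a Neumann control at the right endpoint. Niu and Xiang proved that small-time local null-controllability with controls in $H^{4/3}$ fails at the critical lengths $L=2\pi\sqrt{(k^2+kl+l^2)/3}$ with $k\ne l$ and $2k+l\in3\mathbb N^*$. We give a short proof of this theorem. Apart from classical well-posedness, it uses only integration by parts and the Cauchy–Schwarz inequality, applied to the time primitives of the state and of its square. It also shows that the obstruction lasts at least until time $1/4$, whatever the length.

## 1. Introduction

This note concerns the control system

$$
\begin{cases}
y_t+y_{xxx}+y_x+yy_x=0 & \text{in }(0,T)\times(0,L),\\
y(t,0)=y(t,L)=0 & \text{in }(0,T),\\
y_x(t,L)=u(t) & \text{in }(0,T),\\
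y(0,\cdot)=y_0 & \text{in }(0,L),
\end{cases}
\tag{1.1}
$$

with real state $y$ and real control $u$.

### 1.1. The problem and earlier work

Rosier [Ros97] showed that the linearization of (1.1) at zero fails to be controllable exactly when

$$
L=2\pi\sqrt{\frac{k^2+kl+l^2}{3}}\qquad\text{for some }k,l\in\mathbb N^*.
\tag{1.2}
$$

At these *critical lengths*, controllability depends on the nonlinear term. Coron and Crépeau [CC04] introduced power series expansions to study it. Cerpa [Cer07] and Cerpa and Crépeau [CC09] used them to obtain controllability in large time.

The first small-time obstruction is due to Coron, Koenig and Nguyen [CKN24], for $2k+l\notin3\mathbb N^*$ and controls in $H^1$. They take the Fourier transform in time and compute the leading term of a quadratic form. That term vanishes when $2k+l\in3\mathbb N^*$. Niu and Xiang [NX25] treated this degenerate case, for $k\neq l$ and controls in $H^{4/3}$. Their proof combines a higher-order expansion, the Paley–Wiener theorem, pseudodifferential commutator estimates and low-regularity estimates for KdV.

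The shortest earlier proof known to us, and the closest to ours, is that of Zhuo and Liu [ZL26, Theorem 1.2]. They build a monotone functional from a solution of the Lax system. Their result covers all $k\ne l$ and controls in $L^2$, so it implies the theorem of [NX25]. They also prove an obstruction in every time for $L\in2\pi\mathbb N^*$, which contradicts the positive statements of [CC04, CC09] at those lengths. None of these controllability results is used below.

### 1.2. Statement of the result

We prove the main theorem of [NX25], with an explicit time.

**Main Theorem.** *Let $k\neq l$ be positive integers with $2k+l\in3\mathbb N^*$, let $L$ be given by (1.2), and let $0<T_0\le 1/4$. There is $\varepsilon_0>0$ with the following property. For every $\delta>0$ one can find $y_0\in H^4(0,L)\cap H^1_0(0,L)$ with $\|y_0\|_{H^4}<\delta$ such that, whenever*

$$
u\in H^{4/3}(0,T_0),\qquad \|u\|_{H^{4/3}(0,T_0)}<\varepsilon_0,\qquad u(0)=y_0'(L),
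$$

*the solution $y\in C([0,T_0];H^4(0,L))\cap L^2(0,T_0;H^5(0,L))$ of (1.1) satisfies $y(T_0,\cdot)\not\equiv0$.*

The congruence on $k,l$ can be dropped by changing one phase; see Remark 4.1.

**Remark 1.1.** The proof in [ZL26] solves the Lax system backward in time and bounds its solution $f$ away from zero. It then derives evolution laws for several nonlinear expressions in $f$, absorbs boundary remainders, and estimates the resulting functional at both end times.

Here no auxiliary equation is solved, since the unknowns are explicit integrals of $y$. There is no boundary remainder, and both end values of the functional are computed exactly. In exchange we need a pointwise bound on $y_t$. The setting of the Main Theorem provides this bound, but our argument does not recover the $L^2$ result of [ZL26].

### 1.3. Strategy of the proof

As in [CKN24, NX25], we test the equation against an unreachable mode $\Psi$. Suppose that $y(T,\cdot)=0$. Let $w=\int_t^Ty\,ds$, and let $Y$ be a suitable primitive of $y$ in space. Up to cubic terms, the proof rests on three facts.

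- The function $6y+Y^2$ solves the *linear* KdV equation. Testing it against $\Psi$ leaves only the boundary term $-\theta(t)[Y^2]_0^L$, where $\theta(t)\approx t$.
- The quantity $[Y^2]_0^L$ is the time derivative of $\int(w_x^2-w^2)\,dx$. Integrating by parts in time replaces $\theta$ by $\theta'\approx1$.
- For small times $w_x^2$ dominates $w^2$, as the multiplier $xw$ shows.

Several ingredients are classical. The expression $6Y_x+Y^2$ has the form of Miura's transformation [Miu68], used here as a normal form in the spirit of [BIT11]. The multiplier $xw$ comes from Kato [Kat83] and Rosier [Ros97]. Measuring a quadratic drift by time primitives, and absorbing cubic terms by interpolation, is standard in the theory of quadratic obstructions [BM18]. A functional in physical space, with a sinusoidal time weight matched to the boundary values of $\Psi_{xx}$, already appears in [ZL26].

### 1.4. Organization of the article

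Section 2 recalls well-posedness and defines $\Psi$. Section 3 shows that $\Psi(0,\cdot)$ is a trapping direction. Section 4 deduces the Main Theorem.

## 2. Some preparations

We write $Q=(0,T)\times(0,L)$ and $\mathcal K=\partial_t+\partial_x^3+\partial_x$. The symbol $\int$ without limits denotes integration in $x$ over $(0,L)$, and $\|\cdot\|$ is the norm of $L^2(Q)$. We set $\|y\|_{C^1}=\max_{\overline Q}\max(|y|,|y_x|,|y_t|)$. Constants $C$ depend only on $k$ and $l$.

### 2.1. Well-posedness

Call $(y_0,u)\in H^4(0,L)\times H^{4/3}(0,T)$ *compatible* if $y_0$ and $y_0'''+y_0'+y_0y_0'$ vanish at $0$ and $L$, and $u(0)=y_0'(L)$. The only external result we use is the following case of [BSZ03, Theorem 1.2]; see also [CSZ17, Theorem C].

**Lemma 2.1 (Bona–Sun–Zhang).** *Given $r,T>0$, there is $T^*\in(0,T]$ such that, for every compatible pair of norm at most $r$, system (1.1) has a unique solution in $C([0,T^*];H^4)\cap L^2(0,T^*;H^5)$. In this space, the solution depends continuously on the pair.*

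Zero data give the zero solution, and compatibility is preserved along solutions. Extend $u$ boundedly beyond $T$ and apply the lemma on finitely many consecutive intervals of equal length. This shows that small compatible data give a solution on all of $[0,T]$ that is small in $C([0,T];H^4)$.

By the Sobolev embedding and the equation, $y,y_x,y_{xx},y_{xxx},y_t$ are then continuous and small on $\overline Q$. Hence, for all $T,\eta>0$, there is $\varepsilon_0>0$ such that compatible pairs satisfy

$$
\|y_0\|_{H^4}<\varepsilon_0,\quad\|u\|_{H^{4/3}}<\varepsilon_0\quad\Longrightarrow\quad\|y\|_{C^1}<\eta .
\tag{2.1}
$$

### 2.2. An unreachable mode

We recall the mode of [Ros97, Cer07], with a convenient normalization. The hypothesis $2k+l\in3\mathbb N^*$ means $k\equiv l \pmod 3$, so by symmetry we may assume $k>l$. Set

$$
(\xi_1,\xi_2,\xi_3)=\frac{2\pi}{3L}\,(2k+l,\ l-k,\ -k-2l),\qquad p=\xi_1\xi_2\xi_3>0 .
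$$

The $\xi_j$ are nonzero multiples of $2\pi/L$ with distinct absolute values. We have $\sum\xi_j=0$ and, by (1.2), $\sum\xi_j^2=2$. They are therefore the roots of $\xi^3-\xi=p$. The arithmetic–geometric mean inequality gives $p<1$.

Let $c_1,c_2,c_3$ solve the Vandermonde system $\sum c_j=\sum c_j\xi_j=0$, $\sum c_j\xi_j^2=1$. Define

$$
\Psi(t,x)=-\frac1p\sum_{j=1}^3c_j\sin(\xi_jx+pt),\qquad \Psi_0=\Psi(0,\cdot),\qquad\theta(t)=\frac{\sin pt}{p}.
$$

It follows directly that

$$
\mathcal K\Psi=0,\qquad \Psi=\Psi_x=0\ \text{ and }\ \Psi_{xx}=\theta\ \text{ at }x=0,L,\qquad \int\Psi_0=0,\qquad\Psi_0\not\equiv0 .
\tag{2.2}
$$

## 3. A trapping direction

This section proves that a small trajectory starting from a positive multiple of $\Psi_0$ cannot reach zero by time $1/4$.

**Proposition 3.1.** *There is $\eta_0>0$, depending only on $k$ and $l$, with the following property. Let $0<T\le1/4$ and $\varepsilon>0$. If $y\in C([0,T];H^4(0,L))$ solves (1.1) with $y_0=\varepsilon\Psi_0$ and $y(T,\cdot)=0$, then $\|y\|_{C^1}\ge\eta_0$.*

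Fix such a solution and put $\eta=\|y\|_{C^1}$. We may assume $\eta\le1$. Define

$$
w=\int_t^Ty\,ds,\qquad q=\frac12\int_t^Ty^2\,ds,\qquad Y=w_{xx}+w+q .
$$

These three functions vanish at $t=T$, and $w$ vanishes at $x=0,L$. Integrating the equation from $t$ to $T$ gives $Y_x=y$. Thus

$$
Y_x=y=-w_t,\qquad q_t=-\tfrac12y^2,\qquad \mathcal KY=-\tfrac12y^2,\qquad \mathcal Kw=-q_x .
\tag{3.1}
$$

All derivatives used below are continuous on $\overline Q$.

### 3.1. An exact identity

Consider the functional

$$
E(t)=\int\Big((6y+Y^2)\Psi+\theta\,(w_x^2-w^2-2qw)+t\,x\,w^2\Big).
$$

**Lemma 3.2.** *On $[0,T]$,*

$$
E'=\int\Big((\theta'-3t)\,w_x^2+(x+t-\theta')\,w^2\Big)+tL\,w_x(t,L)^2+R,
\tag{3.2}
$$

*where*

$$
R=\int\Big(y^2(\theta w-Y\Psi)+2q\big(t(xw)_x-\theta'w\big)\Big).
$$

*Proof.* We differentiate the three parts of $E$ in turn.

By (3.1), $\mathcal K(Y^2)=2Y\mathcal KY+6Y_xY_{xx}=-Yy^2+6yy_x$. Since $\mathcal Ky=-yy_x$, this gives

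$$
\mathcal K(6y+Y^2)=-Yy^2 .
$$

Multiply by $\Psi$ and integrate by parts. By (2.2) and the Dirichlet conditions on $y$,

$$
\frac{d}{dt}\int(6y+Y^2)\Psi=-\theta\,[Y^2]_0^L-\int Yy^2\Psi .
\tag{3.3}
$$

Next, $[Y^2]_0^L=2\int YY_x=-2\int(w_{xx}+w+q)\,w_t$. Since $w_t$ vanishes at $x=0,L$ and $2q_t=-y^2$, this reads

$$
\frac{d}{dt}\int(w_x^2-w^2-2qw)=[Y^2]_0^L+\int y^2w .
\tag{3.4}
$$

Finally, multiplying $\mathcal Kw=-q_x$ by $2xw$ and integrating by parts gives

$$
\frac{d}{dt}\int xw^2=-3\int w_x^2+\int w^2+L\,w_x(t,L)^2+2\int q\,(xw)_x .
\tag{3.5}
$$

Add (3.3), $\theta$ times (3.4), and $t$ times (3.5). The terms $[Y^2]_0^L$ cancel. Differentiating the weights $\theta$ and $t$ supplies the remaining terms of (3.2). ∎

### 3.2. The cubic remainder

**Lemma 3.3.** *Let $D^2=\|w_x\|^2+\varepsilon$. Then $\big|\int_0^TR\,dt\big|\le C\eta D^2$.*

*Proof.* We have $|y_0|\le C\varepsilon$ and $|w|,|w_x|\le\eta$. Poincaré's inequality gives $\|w\|\le CD$. Using $y=-w_t$ and integrating by parts in time,

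$$
\|y^2\|^2=-\iint_Qy^3w_t=\int y_0^3\,w(0,\cdot)+3\iint_Qy^2y_tw\le C\eta^3\varepsilon+3\eta\,\|y^2\|\,\|w\| .
$$

Also $\|q\|\le T\|y^2\|$, by Cauchy–Schwarz in time. Hence

$$
\|y^2\|+\|q\|\le C\eta D .
\tag{3.6}
$$

Now insert $Y=w_{xx}+w+q$ in $R$ and integrate the term $y^2w_{xx}\Psi$ by parts in $x$. Since $2w_xy_x=-(w_x^2)_t$, we get

$$
R=-\int(w_x^2)_t\,y\Psi+\int\Big(y^2\big(\theta w+w_x\Psi_x-(w+q)\Psi\big)+2q\big(t(xw)_x-\theta'w\big)\Big).
$$

By Cauchy–Schwarz and (3.6), the time integral of the second term is at most, in absolute value,

$$
C\big(\|y^2\|+\|q\|\big)\big(\|w_x\|+\|w\|+\|q\|\big)\le C\eta D^2 .
$$

For the first term, we integrate by parts in time:

$$
\Big|\iint_Q(w_x^2)_t\,y\Psi\Big|=\Big|\int w_x(0,\cdot)^2y_0\Psi_0+\iint_Qw_x^2\,(y\Psi)_t\Big|\le C\eta^2\varepsilon+C\eta\|w_x\|^2 .
$$

The two bounds prove the lemma. ∎

### 3.3. Proof of Proposition 3.1

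We first bound the quadratic part of (3.2) from below. For $0\le t\le1/4$ we have $\frac{31}{32}\le\theta'=\cos pt\le1$. Since $w(t,0)=0$, Cauchy–Schwarz gives $w(t,x)^2\le x\int w_x^2$. Therefore

$$
\int(x+t-\theta')\,w^2\ \ge\ -\int_0^1(1-x)\,w^2\,dx\ \ge\ -\frac16\int w_x^2 .
$$

As $\frac{31}{32}-\frac34-\frac16>\frac1{20}$, Lemma 3.2 yields

$$
E'\ge\frac1{20}\int w_x^2+R .
\tag{3.7}
$$

We next compute the end values. Clearly $E(T)=0$. At $t=0$ we have $Y_x=\varepsilon\Psi_0$, so $Y(0,L)=Y(0,0)$ by (2.2). It follows that

$$
\int Y(0,\cdot)^2\,\Psi_0=\frac1{3\varepsilon}\big[Y(0,\cdot)^3\big]_0^L=0 .
$$

Since $\theta(0)=0$, we obtain $E(0)=6\varepsilon\int\Psi_0^2$.

Integrating (3.7) over $(0,T)$ and applying Lemma 3.3, we find

$$
6\varepsilon\int\Psi_0^2+\frac1{20}\|w_x\|^2\ \le\ C\eta\,\big(\varepsilon+\|w_x\|^2\big).
$$

Because $\varepsilon>0$, this forces $C\eta\ge\min\big(6\int\Psi_0^2,\frac1{20}\big)>0$. ∎

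## 4. Obstruction to small-time local null-controllability

*Proof of the Main Theorem.* Let $\varepsilon_0$ be given by (2.1) with $T=T_0$ and $\eta=\eta_0$. Given $\delta>0$, take $y_0=\varepsilon\Psi_0$ with $\varepsilon>0$ so small that $\|y_0\|_{H^4}<\min(\delta,\varepsilon_0)$.

By (2.2), the functions $y_0$ and $y_0'''+y_0'=-\varepsilon\Psi_t(0,\cdot)$ vanish at $0$ and $L$. So $y_0\in H^4\cap H_0^1$, and $(y_0,u)$ is compatible for every control $u$ in the statement. By (2.1), the solution satisfies $\|y\|_{C^1}<\eta_0$. Proposition 3.1 then excludes $y(T_0,\cdot)\equiv0$. ∎

**Remark 4.1 (The other pairs $k\ne l$).** Suppose that $k>l$ and $k\not\equiv l\pmod 3$. We borrow the choice of phase from [ZL26, Sections 2 and 5.1]. There is $\alpha\in\{\pi/3,2\pi/3\}$ such that $\xi_jL+2\alpha\in2\pi\mathbb Z$ for all $j$. Replace $pt$ by $pt+\alpha$ in the definition of $\Psi$, and leave $\theta$ unchanged.

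Then (2.2) still holds, except that now

$$
p\,\Psi_{xx}(t,0)=\sin(pt+\alpha),\qquad p\,\Psi_{xx}(t,L)=\sin(pt-\alpha).
$$

The right-hand side of (3.2) gains the terms

$$
\big(\Psi_{xx}(t,0)-\theta\big)\,Y(t,0)^2+\big(\theta-\Psi_{xx}(t,L)\big)\,Y(t,L)^2 ,
$$

which are nonnegative for $0\le t\le1/4$. So (3.7) persists, and the rest of the proof is unchanged. The Main Theorem therefore holds for all positive integers $k\ne l$, with the same time $1/4$.
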